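# Fixed-penalty methods of multipliers for nonconvex programs with inequality and conic constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized and proximal methods of multipliers with a fixed penalty and the classical multiplier update, on nonconvex problems with a convex set constraint or a nonsmooth convex term. We prove convergence to KKT points, with $O(\varepsilon^{-2})$ iteration complexity, in three settings: all polyhedral constraints, all nondegenerate nonlinear or conic constraints, and almost every right-hand side when the convex term is semi-algebraic. An explicit example shows that "almost every" cannot be removed, even under Slater's condition.

## 1. The problem and previous results

Consider
$$\min_x\ F(x):=f(x)+g(x)\quad\text{subject to}\quad c(x)=0. \tag{P}$$
We assume throughout that:

- $X=\operatorname{dom}g\subset\mathbb R^n$ is compact and convex, and $g$ is convex and Lipschitz on $X$;
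- $f:\mathbb R^n\to\mathbb R$ and $c:\mathbb R^n\to\mathbb R^m$ are $C^1$, and $\nabla f$ and the Jacobian $J=Dc$ are Lipschitz on $X$;
- (P) is feasible.

Inequality constraints, conic constraints and convex-composite terms fit this form through slack variables. The KKT residual is
$$\operatorname{res}(x,y)=\operatorname{dist}\big(0,\nabla f(x)+J(x)^Ty+\partial g(x)\big)+|c(x)|.$$

Let $\mathcal A_\beta(x,y)=f(x)+\langle y,c(x)\rangle+\frac\beta2|c(x)|^2$. The linearized method of multipliers and Rockafellar's proximal method [17] take the respective steps
$$x_{k+1}=\operatorname{prox}_{\tau g}\big(x_k-\tau\nabla_x\mathcal A_\beta(x_k,y_k)\big), \tag{Lin}$$
$$x_{k+1}\in\arg\min_x\Big\{g(x)+\mathcal A_\beta(x,y_k)+\tfrac1{2\tau}|x-x_k|^2\Big\}. \tag{Prox}$$
Both then set $y_{k+1}=y_k+\beta c(x_{k+1})$.

**Question.** Do these methods converge when $\beta$ and $\tau$ are fixed independently of the target accuracy, and how fast?

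Alacaoglu and Wright [1] asked whether an augmented Lagrangian method with constant penalty and large dual steps can attain even $O(\varepsilon^{-3})$ complexity for nonlinear constraints. The best results I know are the following.

- **Equality constraints only ($g=0$).** Hong [9] treated affine $c$. El Bourkhissi and Necoara [7] and Liu, Deng, Wang and Wen [13] obtained $O(\varepsilon^{-2})$ for nonlinear $c$, using Gauss–Newton steps under uniform linear independence of the constraint gradients (LICQ). The paper [13] uses the classical multiplier update and answers the question of [1] for $g=0$.
- **Polyhedral constraints.** Zhang and Luo [19, 20] obtained $O(\varepsilon^{-2})$ after adding a smoothing sequence. They report that the unsmoothed iteration can oscillate, and present this as evidence that smoothing is necessary. Pu, Sun and Zhang [16] extend smoothing to convex inequality constraints.
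- **General convex $g$ with the classical update.** The bounds of Kong, Melo and Monteiro [10] use a penalty that grows as $\varepsilon\to0$.
- **Nonconvex inequalities.** Zhu and Li [21] use smoothing, truncated multipliers and exact prox-linear subproblems. They obtain $O(\varepsilon^{-3})$, and $O(\varepsilon^{-2})$ under piecewise linearity, an LICQ condition and strict complementarity.
- **Convex-composite problems.** Li, Deng, Hu and Cui [12] obtain $O(\varepsilon^{-5/2})$ with a constant penalty, using dual acceleration and an $\varepsilon$-dependent regularizer.

None of these proves convergence of (Lin) or (Prox) with fixed parameters when $g$ is nonsmooth, even when $c$ is affine and $g$ is the indicator of a box.

## 2. New results

We use either of two hypotheses.

**(A)** The map $c$ is affine and $g$ is polyhedral. No constraint qualification is assumed.

**(B)** There are $\delta,\kappa>0$ such that the following hold whenever $x\in X$, $|c(x)|\le\delta$ and $s\in\partial g(x)$.

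- **(B1)** Some $\bar x\in X$ satisfies $c(\bar x)=0$, $|\bar x-x|\le\kappa|c(x)|$, and
$$g(\bar x)-g(x)-\langle s,\bar x-x\rangle\le\kappa(1+|s|)\,|c(x)|^2. \tag{1}$$
- **(B2)** $|y|\le\kappa\big(1+|s+J(x)^Ty|\big)$ for all $y\in\mathbb R^m$.

Fix $\eta>0$ and set $\tau=\eta/\beta$. For (Lin), impose the usual step restriction $\eta\max_X\|J\|^2<1$.

**Theorem 1 (convergence).** Assume (A) or (B). There are $\beta_0,\delta_0,C>0$ with the following property. Let $\beta\ge\beta_0$, $x_0\in X$ and $y_0\in\mathbb R^m$. If $c$ is not affine, assume also that $|c(x_0)|+|y_0|/\beta\le\delta_0$. Then, for both methods:

1. For some $k_0\le C(1+|y_0|^2/\beta^2)$,
$$\sum_{k\ge k_0}\operatorname{res}(x_k,y_k)^2\le C\beta^2 .$$
Hence residual at most $\varepsilon$ is reached by iteration $k_0+C\beta^2\varepsilon^{-2}$. Every cluster point of $(x_k)$ is a KKT point.
2. If $f,g,c$ are semi-algebraic, then $(x_k,y_k)$ has finite length and converges to a KKT pair.
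3. If (A) holds and $f$ is quadratic, possibly indefinite, the convergence is R-linear.

The constants $\beta_0,\delta_0,C$ depend only on $\eta$, $\operatorname{diam}X$, $\max_X\|J\|$, the Lipschitz constants of $f,\nabla f,g,J$ on $X$, and $\delta,\kappa$. Under (A), the last two are supplied by Lemma 1 below.

**Theorem 2 (when (B) holds).**

1. *Nondegenerate constraints.* Let $g$ be the indicator of $X$. Suppose that near each feasible point $x^*$ one can write $X=\{x:G(x)\in\mathcal K\}$, where $\mathcal K$ is a set, $G$ is $C^2$, and the rows of $J(x^*)$ and $DG(x^*)$ together are linearly independent. Then (B) holds.
2. *Generic constraints.* Let $g$ be semi-algebraic and let $c$ be $C^\infty$. There is a compact Lebesgue-null set $N\subset\mathbb R^m$, independent of $f$, such that (B) holds for the constraint $c(x)=b$ whenever $b\in c(X)\setminus N$.

Part 1 covers nonlinear programs under LICQ, and nonlinear semidefinite and second-order cone programs under constraint nondegeneracy [5]. Neither strict complementarity nor a second-order condition is needed.

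**Theorem 3 (the exceptional set is needed).** There is an instance of (P) in $\mathbb R^4$ with the following properties. The function $f$ is quadratic, $g$ is semi-algebraic, $c$ is linear and surjective, and $\operatorname{int}X$ contains a feasible point. Yet for every $\eta>0$ and every sufficiently large $\beta$, each method has a bounded orbit on which $|c(x_k)|$ is a positive constant.

**Scope.** The domain must be compact, and for nonlinear $c$ the start must be nearly feasible, with a tolerance independent of $\varepsilon$. The constants depend on $\delta$ and $\kappa$, for which Theorem 2 gives no explicit bounds. Thus Theorem 1 does not conflict with the lower bounds in [12], which are uniform over a class with no such regularity constants.

**Idea of the proof.** We start from the idea of Wang, Yin and Zeng [18] for nonconvex ADMM: if the primal variables control the multiplier increments, then the augmented Lagrangian becomes a Lyapunov function. In [18] the control comes from a smooth, unconstrained block that can repair any violation of the linear constraints.

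Problem (P) has no such block. We use the repair direction $\bar x-x$ from (B1) in its place, choosing it anew at each iterate. Testing the optimality conditions along this direction leaves a term caused by the jump in the subgradient of $g$. The main observation, Lemma 4, is that this term is bounded by the monotonicity gap of $\partial g$. That gap is dissipated by a second energy, of the kind Hong [9] used for $g=0$.

## 3. Proof of Theorem 1

**Lemma 1.** Under (A), there are $\delta,\kappa>0$ for which (B1) holds with the left side of (1) equal to zero and with $s\in\partial g(\bar x)$.

*Proof.* The set $P_s=\{x:s\in\partial g(x)\}=\arg\min(g-\langle s,\cdot\rangle)$ is the projection of a face of the epigraph of $g$. So there are only finitely many such sets, and each is a polytope.

Choose $\delta>0$ smaller than $\min_{P_s}|c|$ for every $P_s$ that misses $\{c=0\}$. If $x\in P_s$ and $|c(x)|\le\delta$, then $P_s$ meets $\{c=0\}$. Hoffman's bound [8] gives $\bar x\in P_s\cap\{c=0\}$ with $|\bar x-x|\le\kappa|c(x)|$, with one $\kappa$ for all the polytopes. Both $x$ and $\bar x$ minimize $g-\langle s,\cdot\rangle$, which proves the claim. ∎

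### 3.1 Notation

Replacing $(c,y,\beta)$ by $(\sqrt\eta\,c,\ y/\sqrt\eta,\ \beta/\eta)$ leaves the primal iterates unchanged. So we may assume that $\tau=1/\beta\le1$ and, for (Lin), that $\max_X\|J\|<1$. We also normalize $\min_XF=0$.

To treat all cases together, put:

- $\sigma=1$ for (Lin) and $\sigma=0$ for (Prox);
- $\nu=0$ under (A) and $\nu=1$ under (B).

Then $J$ has Lipschitz constant $O(\nu)$, and (1) holds with an extra factor $\nu$ on the right. Write
$$u_k=\tau y_k,\quad c_k=c(x_k),\quad J_k=J(x_k),\quad d_k=x_k-x_{k-1},\quad a_k=c_k-c_{k-1}.$$
The multiplier update is $u_k=u_{k-1}+c_k$. For $k\ge1$, optimality of $x_k$ gives $q_k\in\tau\partial g(x_k)$ with
$$q_k+d_k+\tau\nabla f(x_{k-\sigma})+J_{k-\sigma}^T(u_k-\sigma a_k)=0. \tag{2}$$
Define
$$\ell(x,u)=\tau f(x)+\langle u,c(x)\rangle+\tfrac12|c(x)|^2,\qquad L_k=\tau g(x_k)+\ell(x_k,u_k),$$
$$E_k=|d_k|^2-\sigma|a_k|^2+|c_k|^2,\qquad \Delta_k=|d_k|+|d_{k+1}|,$$
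$$r_k=q_k+\tau\nabla f(x_k)+J_k^Tu_k.$$
Thus $L_k$ is the scaled augmented Lagrangian and $r_k$ is the scaled stationarity residual. Since $|a_k|\le\max_X\|J\|\,|d_k|$, the energy $E_k$ lies between a positive multiple of $|d_k|^2+|c_k|^2$ and $|d_k|^2+|c_k|^2$ itself.

We need one crude bound, valid for every $k\ge0$:
$$|d_{k+1}|=O(\tau+|u_k|+|c_k|). \tag{3}$$
To prove it, compare $x_{k+1}$ with $x_k$ in its subproblem. For (Lin) this gives $\frac12|d_{k+1}|^2\le(O(\tau)+|\nabla_x\ell(x_k,u_k)|)|d_{k+1}|$. For (Prox) it gives $\frac12|d_{k+1}|^2\le O(\tau)|d_{k+1}|+\frac12|u_k+c_k|^2$. Each implies (3).

Let $0<\omega\le\min(1,\delta)$. Call an index $k\ge1$ **quiet** if $\tau\le\omega$ and $E_k\le\omega^2$. Constants in $O(\cdot)$ depend only on the data listed in Theorem 1, and never on $k,\tau,\omega$. In Lemmas 2–5, $k$ is quiet and $\omega$ is below a threshold depending only on those data.

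### 3.2 Estimates at a quiet index

**Lemma 2.** We have $r_k=O(|d_k|)$ and $|\langle u_k,c_k\rangle|=O(\tau^2+E_k)$. Moreover,
$$\nu\big(|u_k|+|u_{k+1}|+|q_k|+\Delta_k+|c_{k+1}|\big)=O(\omega). \tag{4}$$

*Proof.* Equation (2) gives $r_k=O((1+\nu|u_k|)|d_k|)$.

Under (B), multiplying (B2) by $\tau$ yields
$$|u_k|\le\kappa(\tau+|q_k+J_k^Tu_k|)=O(\tau+|d_k|+|u_k||d_k|).$$
Since $|d_k|=O(\omega)$, the last term can be absorbed, so $|u_k|=O(\tau+|d_k|)$. All the claims now follow from (3), the definition of $r_k$ and the multiplier update.

Under (A), only the bound on $\langle u_k,c_k\rangle$ remains. Take $\bar x_k$ from Lemma 1 for the pair $(x_k,q_k/\tau)$, and put $p=\bar x_k-x_k$. Since $Jp=-c_k$,
$$\begin{aligned}
\tau F(\bar x_k)-\tau F(x_k)&=\langle q_k+\tau\nabla f(x_k),p\rangle+O(|p|^2)\\
&=\langle u_k,c_k\rangle+\langle r_k,p\rangle+O(|p|^2)=\langle u_k,c_k\rangle+O(E_k).
\end{aligned}\tag{5}$$
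The left side is $O(\tau|c_k|)$, which gives the bound. ∎

Put $Q=I-\sigma J_k^TJ_k$, so that $0\prec Q\preceq I$, and write $|v|_Q^2=\langle Qv,v\rangle$. By Taylor's formula and (4),
$$a_j=J_kd_j+O(\nu\Delta_k^2)=J_kd_j+O(\omega\Delta_k)\qquad(j=k,k+1). \tag{6}$$

Subtract (2) at $k$ from (2) at $k+1$. The gradient terms differ by $O(\tau\Delta_k)$. Replacing both Jacobians by $J_k$ costs $O(\omega\Delta_k)$, by (4). Using (6) and $u_{k+1}-u_k=c_{k+1}$, we obtain
$$q_{k+1}-q_k+Q(d_{k+1}-d_k)+J_k^Tc_{k+1}=O(\omega\Delta_k). \tag{7}$$

Define the dissipation
$$D_k=2\langle q_{k+1}-q_k,d_{k+1}\rangle+|d_{k+1}-d_k|_Q^2+|a_{k+1}|^2 .$$
All three terms are nonnegative, the first because $\partial g$ is monotone.

**Lemma 3.** $E_{k+1}-E_k+D_k=O(\omega\Delta_k^2)$. In particular, $E_{k+1}\le2E_k$.

*Proof.* Take the inner product of (7) with $2d_{k+1}$. We have
$$2\langle Q(d_{k+1}-d_k),d_{k+1}\rangle=|d_{k+1}|_Q^2-|d_k|_Q^2+|d_{k+1}-d_k|_Q^2.$$
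By (6), $|d_j|_Q^2=|d_j|^2-\sigma|a_j|^2+O(\omega\Delta_k^2)$ for $j=k,k+1$. By (4) and (6),
$$\begin{aligned}
2\langle c_{k+1},J_kd_{k+1}\rangle&=2\langle c_{k+1},a_{k+1}\rangle+O(\omega\Delta_k^2)\\
&=|c_{k+1}|^2-|c_k|^2+|a_{k+1}|^2+O(\omega\Delta_k^2).
\end{aligned}$$
Adding these identities gives the first claim. The second follows from $D_k\ge0$ and $\Delta_k^2=O(E_k+E_{k+1})$. ∎

**Lemma 4 (control of the multiplier increments).**
$$|c_k|^2+|c_{k+1}|^2=O(D_k+\omega\Delta_k^2).$$

*Proof.* Take $\bar x$ from (B1), or from Lemma 1, for the pair $(x_k,q_k/\tau)$. Put $p=\bar x-x_k$. Then
$$|p|\le\kappa|c_k|,\qquad J_kp=-c_k+O(\nu|c_k|^2).$$
Convexity gives
$$\tau g(\bar x)\ge\tau g(x_{k+1})+\langle q_{k+1},p-d_{k+1}\rangle,\qquad
\tau g(x_{k+1})\ge\tau g(x_k)+\langle q_k,d_{k+1}\rangle .$$
Adding these inequalities and using (1) and (4), we get
$$\begin{aligned}
\langle q_{k+1}-q_k,p\rangle
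&\le\langle q_{k+1}-q_k,d_{k+1}\rangle+\big[\tau g(\bar x)-\tau g(x_k)-\langle q_k,p\rangle\big]\\
&\le\tfrac12D_k+\nu\kappa(\tau+|q_k|)|c_k|^2\\
&=\tfrac12D_k+O(\omega|c_k|^2).
\end{aligned}$$

Now take the inner product of (7) with $p$. Since $|Q(d_{k+1}-d_k)|\le\sqrt{D_k}$ and $\nu|c_{k+1}|=O(\omega)$,
$$\langle c_{k+1},c_k\rangle\le\tfrac12D_k+O\big((\sqrt{D_k}+\omega\Delta_k)|c_k|+\omega|c_k|^2\big).$$
The left side equals $|c_k|^2+\langle a_{k+1},c_k\rangle$, so it is at least $|c_k|^2-\sqrt{D_k}\,|c_k|$. For small $\omega$, Young's inequality gives $|c_k|^2=O(D_k+\omega^2\Delta_k^2)$. Finally, $|c_{k+1}|\le|c_k|+\sqrt{D_k}$. ∎

**Lemma 5.** $L_{k+1}-L_k\le-\frac12|d_{k+1}|^2+|c_{k+1}|^2+O(\omega\Delta_k^2)$.

*Proof.* The multiplier update adds exactly $|c_{k+1}|^2$. For (Prox), the primal step subtracts at least $\frac12|d_{k+1}|^2$ by definition.

For (Lin), write $d=d_{k+1}$. Convexity and (2) give
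$$\tau g(x_{k+1})-\tau g(x_k)\le\langle q_{k+1},d\rangle=-|d|^2-\langle\nabla_x\ell(x_k,u_k),d\rangle.$$
Also,
$$\begin{aligned}
&\ell(x_{k+1},u_k)-\ell(x_k,u_k)-\langle\nabla_x\ell(x_k,u_k),d\rangle\\
&\qquad=O(\tau|d|^2)+\langle u_k+c_k,a_{k+1}-J_kd\rangle+\tfrac12|a_{k+1}|^2
\le\tfrac12|d|^2+O(\omega\Delta_k^2).
\end{aligned}$$
Add the two estimates. ∎

### 3.3 The Lyapunov function

Fix $K\ge1$, independent of $\omega$, such that at quiet indices
$$|\langle u_k,c_k\rangle|\le K(\tau^2+E_k),\qquad |c_k|^2+|c_{k+1}|^2\le K(D_k+\omega\Delta_k^2).$$
Define
$$\Phi_k=L_k+2KE_k+\tfrac14|d_k|^2.$$
Lemmas 3–5 give
$$\Phi_{k+1}-\Phi_k\le-\tfrac14\big(|d_k|^2+|d_{k+1}|^2\big)-|c_k|^2+O(\omega\Delta_k^2).$$
Now fix $\omega$ small enough to absorb the last term. For a constant $K'$, every quiet index then satisfies
$$\Phi_{k+1}\le\Phi_k-\tfrac18E_k,\qquad E_k-K\tau^2\le\Phi_k\le K'(\tau+E_k). \tag{8}$$

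**The iterates stay quiet.** Choose $0<e_0\le\omega^2/2$ and $0<\tau_0\le\omega$ with
$$K'(\tau_0+e_0)+K\tau_0^2\le\omega^2/2.$$
Suppose that $\tau\le\tau_0$ and $E_{k_0}\le e_0$ for some $k_0\ge1$. We claim that $E_k\le\omega^2/2$ for all $k\ge k_0$.

If this holds from $k_0$ through $k$, Lemma 3 gives $E_{k+1}\le\omega^2$, so $k+1$ is quiet. Then (8) gives
$$E_{k+1}\le\Phi_{k+1}+K\tau^2\le\Phi_{k_0}+K\tau^2\le\omega^2/2.$$
This proves the claim. Summing (8) yields
$$\sum_{k\ge k_0}E_k\le8(\Phi_{k_0}+K\tau^2)\le4\omega^2. \tag{9}$$

**Such an index $k_0$ exists.** For a nearly feasible start as in the theorem, (3) gives $E_1=O((\tau+\delta_0)^2)$. So $k_0=1$ works when $\delta_0$ and $\tau_0$ are small enough.

If $c$ is affine, the start may be arbitrary. Let $x^\circ$ be feasible and put $V_k=|x_k-x^\circ|_Q^2+|u_k|^2$. Here $Q$ is constant, and (2) reads
$$q_k+\tau\nabla f(x_{k-\sigma})+Qd_k+J^Tu_k=0.$$
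Take the inner product with $2(x_k-x^\circ)$. Using $\langle q_k,x_k-x^\circ\rangle\ge\tau g(x_k)-\tau g(x^\circ)$ and $J(x_k-x^\circ)=u_k-u_{k-1}$, we get
$$V_k-V_{k-1}+E_k\le O(\tau)\qquad(k\ge1).$$
Hence $\min_{1\le k\le T}E_k\le V_0/T+O(\tau)$. After decreasing $\tau_0$, some $k_0\le1+2V_0/e_0$ satisfies $E_{k_0}\le e_0$. This is the stated bound on $k_0$.

### 3.4 Conclusions

**Part 1.** We have $\operatorname{res}(x_k,y_k)\le\beta|r_k|+|c_k|=O(\beta\sqrt{E_k})$, so (9) gives the summability bound.

Under (B), the multipliers are bounded by (4). Cluster points are therefore KKT points, because the graph of $\partial g$ is closed. Under (A), let $x^*$ be a cluster point. Then $\partial g(x)\subset\partial g(x^*)$ for $x$ near $x^*$. The set $\partial g(x^*)+\operatorname{range}J^T$ is polyhedral, hence closed, so it contains $-\nabla f(x^*)$.

**Parts 2 and 3.** We adapt the finite-length argument of [3], using two published facts. Here $\partial$ denotes the limiting subdifferential.

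- If $\Psi$ is semi-algebraic and continuous on its closed domain, then near each critical point $w^*$,
$$(\Psi(w)-\Psi(w^*))_+^\theta\le C'\operatorname{dist}(0,\partial\Psi(w))$$
for some $\theta\in[\frac12,1)$ and some $C'$ [4].
- If $\Psi$ is a quadratic plus a polyhedral convex function, one may take $\theta=\frac12$ [11].

Under (B), let $\Psi(x,u)=\tau F(x)+\langle u,c(x)\rangle$ and $w_k=(x_k,u_k)$. Then $(r_k,c_k)\in\partial\Psi(w_k)$.

Under (A), let $\Psi$ be $\tau F$ plus the indicator of $\{c=0\}$, and let $w_k=\bar x_k$ as in (5). By Lemma 1, $q_k+\tau\nabla f(\bar x_k)+J^Tu_k\in\partial\Psi(w_k)$.

In both cases $(w_k)$ is bounded. By Lemma 2, together with (5) under (A),
$$\Phi_k-\Psi(w_k)=O(E_k),\qquad \operatorname{dist}(0,\partial\Psi(w_k))=O(\sqrt{E_k}).$$
Put $h_k=\Phi_k-\lim_j\Phi_j\ge0$. The cluster points of $(w_k)$ form a compact set of critical points on which $\Psi=\lim_j\Phi_j$. Cover this set by finitely many of the neighborhoods above and take the largest exponent. For large $k$, this gives $h_k^\theta\le C''\sqrt{E_k}$.

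If some $h_k=0$, then (8) shows that the iterates are eventually constant. Otherwise, concavity and (8) give
$$h_k^{1-\theta}-h_{k+1}^{1-\theta}\ge\frac{(1-\theta)E_k}{8h_k^\theta}\ge\frac{1-\theta}{8C''}\sqrt{E_k}.$$
So $\sum\sqrt{E_k}<\infty$. Since $|d_k|+|u_k-u_{k-1}|=O(\sqrt{E_k})$, part 2 follows.

If $\theta=\frac12$, then $h_k\le8C''^2(h_k-h_{k+1})$. Hence $h_k$ decays geometrically, and so does $E_k\le8h_k$. This proves part 3. ∎

## 4. Proof of Theorem 2

Let $\Gamma=\{(x,g(x)):x\in X\}$, a compact subset of $\mathbb R^{n+1}$, and let $\pi$ be the projection onto $\mathbb R^n$. Call a bounded Lipschitz vector field on $\mathbb R^{n+1}$ **admissible** if its flow preserves $\Gamma$ in both time directions.

Call $x\in X$ **transversal** if there are admissible fields $\xi_1,\dots,\xi_m$ such that the $m\times m$ matrix
$$B(x)=J(x)\big[\pi\xi_1(w)\ \cdots\ \pi\xi_m(w)\big],\qquad w=(x,g(x)),$$
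is invertible. This is an open condition in $X$.

**Lemma 6.** If every feasible point is transversal, then (B) holds.

*Proof.* By compactness, it suffices to prove (B1) and (B2) for $x$ near a given feasible point. There we may fix the fields, with $B(x)^{-1}$ bounded. All constants below are uniform in this neighborhood.

Let $s\in\partial g(x)$. The linear functional $\langle(-s,1),\cdot\rangle$ attains its minimum over $\Gamma$ at $w$. Differentiating along the two-sided flows gives
$$\langle(-s,1),\xi_i(w)\rangle=0\qquad(i=1,\dots,m). \tag{10}$$
In particular, $\langle s,\pi\xi_i(w)\rangle=O(1)$. Hence $|B(x)^Ty|=O(1+|s+J(x)^Ty|)$ for every $y$, which proves (B2).

For $t\in\mathbb R^m$, let $\varphi(t)\in\Gamma$ be obtained from $w$ by following $\xi_1,\dots,\xi_m$ for times $t_1,\dots,t_m$. Because the fields are bounded and Lipschitz,
$$\varphi(t)=w+\sum_it_i\xi_i(w)+O(|t|^2). \tag{11}$$
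Thus $c(\pi\varphi(t))=c(x)+B(x)t+R(t)$, where $R$ is continuous and $R(t)=O(|t|^2)$.

When $|c(x)|$ is small, the map $t\mapsto-B(x)^{-1}(c(x)+R(t))$ sends the closed ball of radius $2\|B(x)^{-1}\||c(x)|$ into itself. Let $t$ be a fixed point, given by Brouwer's theorem. Then $\bar x=\pi\varphi(t)$ is feasible and $|\bar x-x|=O(|c(x)|)$. By (10) and (11),
$$g(\bar x)-g(x)-\langle s,\bar x-x\rangle=\langle(-s,1),\varphi(t)-w\rangle=O\big((1+|s|)|c(x)|^2\big).$$
This proves (B1). ∎

**Proof of part 1.** Choose $v_i\in\ker DG(x^*)$ so that $J(x^*)v_i$ is the $i$th unit vector. Near $x^*$, the orthogonal projector $\Pi(x)$ onto $\ker DG(x)$ is $C^1$. Let $\chi$ be a smooth cutoff with $\chi(x^*)=1$, supported in a sufficiently small neighborhood of $x^*$.

The fields $\xi_i=(\chi(x)\Pi(x)v_i,0)$ preserve $G$ in that neighborhood and vanish outside it. They are therefore admissible, and $B(x^*)=I$. Apply Lemma 6. ∎

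**Proof of part 2.** Combining stratification with Sard's theorem is a standard route to generic properties; see, for example, [6]. Here we need estimates that remain uniform near lower-dimensional strata. These come from Lipschitz stratifications, introduced by Mostowski [14]. We use the following consequence of Parusiński's existence theorem and the vector-field extension property [15, §1].

> Every compact subanalytic set $\Gamma$, in particular every compact semi-algebraic set, has a filtration by closed sets $\emptyset=\Gamma^{-1}\subset\Gamma^0\subset\dots\subset\Gamma^d=\Gamma$ with the following properties. Each stratum $S^j=\Gamma^j\setminus\Gamma^{j-1}$ is empty or a smooth $j$-dimensional submanifold. If $\Gamma^{j-1}\subset W\subset\Gamma^j$, every Lipschitz vector field on $W$ tangent to the strata extends to a Lipschitz vector field on $\Gamma$ tangent to the strata.

We claim that every tangent vector $v\in T_wS^j$ is the value at $w$ of an admissible field. Define a field to be $0$ on $\Gamma^{j-1}$ and $v$ at $w$. It is Lipschitz because $\Gamma^{j-1}$ is closed. Extend it to $\Gamma$ by the quoted theorem. Then extend it to a bounded Lipschitz field on $\mathbb R^{n+1}$, using coordinatewise Lipschitz extension and a cutoff.

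Its flow preserves each $\Gamma^i$, by induction on $i$. Indeed, if $\Gamma^{i-1}$ is invariant in both time directions, a trajectory starting in $S^i$ never meets it. The set of times at which this trajectory lies in $\Gamma^i$ is closed. It is also open, by tangency to $S^i$ and uniqueness of solutions. So it is all of $\mathbb R$, which proves the claim.

Consequently, $x$ is transversal whenever $(x,g(x))$ is a regular point of $c\circ\pi$ restricted to its stratum. Let $N$ be the image under $c$ of the non-transversal points. It is compact. It is also contained in the union of the critical values of finitely many smooth maps, so it is null by Sard's theorem. For $b\in c(X)\setminus N$, apply Lemma 6 to $c-b$. ∎

## 5. Proof of Theorem 3

The example is modeled on degenerate programs in which no single multiplier certifies second-order optimality, as in Anitescu [2].

Identify $\mathbb R^4$ with $\mathbb C^2$ and write $x=(\xi,v)$. In this section a bar denotes complex conjugation. Set
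$$X=\{|\xi|\le1,\ |v|\le1\},\qquad f=-\tfrac32|\xi|^2,\qquad g=|\xi|^2+|v+\xi^2|\ \text{ on }X,\qquad c=v.$$
The function $g$ is convex, because on $X$ it is the maximum over $|\lambda|\le1$ of the convex quadratics
$$|\xi|^2+\operatorname{Re}(\bar\lambda\xi^2)+\operatorname{Re}(\bar\lambda v).$$
The origin is feasible and interior to $X$. It is also the unique minimizer, since $F(\xi,0)=\frac12|\xi|^2$.

At an interior point where $v+\xi^2=\mu\lambda$ with $\mu>0$ and $|\lambda|=1$, we have $\nabla g=(2\xi+2\lambda\bar\xi,\lambda)$. For $\tau<1/3$, both subproblems are strongly convex. A sequence of such points is therefore an orbit if it satisfies the optimality conditions and the multiplier update:
$$\begin{aligned}
\xi_k-\xi_{k-1}+\tau\big(2\xi_k+2\lambda_k\bar\xi_k-3\xi_{k-\sigma}\big)&=0,\\
v_k-v_{k-1}+\tau\lambda_k+\tau y_{k-1}+\eta v_{k-\sigma}&=0,\\
\tau(y_k-y_{k-1})&=\eta v_k .
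\end{aligned}\tag{12}$$
As before, $\sigma=1$ for (Lin) and $\sigma=0$ for (Prox).

We construct a rotating solution
$$\xi_k=\rho z^k,\qquad(\lambda_k,v_k,y_k)=(\Lambda,V,Y)\,z^{2k},\qquad z=e^{i\tau t},\quad \rho>0.$$
The first equation of (12) holds exactly when
$$\Lambda=\tfrac12\Big(3z^{-\sigma}-2-\frac{1-z^{-1}}\tau\Big).$$
As $\tau\to0$, this tends to $(1-it)/2$ uniformly for $t\in[1,2]$. The limit has modulus less than one at $t=1$ and greater than one at $t=2$. So for every sufficiently small $\tau$, we can choose $t\in[1,2]$ with $|\Lambda|=1$. With this choice, $t\to\sqrt3$ and $\Lambda\to e^{-i\pi/3}$ as $\tau\to0$.

The other two equations hold for
$$Y=\frac{-\Lambda}{z^{-2}+\eta^{-1}(1-z^{-2})(1-z^{-2}+\eta z^{-2\sigma})},\qquad V=\frac\tau\eta(1-z^{-2})Y.$$
The denominator tends to $1$, and hence
$$\zeta:=V/\Lambda=\frac{\tau^2}\eta\big(-2\sqrt3\,i+o(1)\big).$$

It remains to arrange that $V+\rho^2=\mu\Lambda$ with $\mu>0$. Choose
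$$\rho^2=-\frac{\operatorname{Im}\zeta}{\operatorname{Im}\bar\Lambda}=\frac{\tau^2}\eta\,(4+o(1))>0.$$
Then $\mu:=\zeta+\rho^2\bar\Lambda$ is real and equals $(\tau^2/\eta)(2+o(1))$, so it is positive. Since $|\Lambda|=1$, we have $V+\rho^2=\mu\Lambda$.

For small $\tau$, the sequence lies in $\operatorname{int}X$ and is therefore a bounded orbit of the method. Along it, $|c(x_k)|=|V|>0$ for every $k$. Since $\tau=\eta/\beta$, this holds for every sufficiently large $\beta$. ∎

## References

1. A. Alacaoglu, S. J. Wright. Complexity of single loop algorithms for nonlinear programming with stochastic objective and constraints. arXiv:2311.00678.
2. M. Anitescu. Degenerate nonlinear programming with a quadratic growth condition. *SIAM J. Optim.* 10 (2000).
3. H. Attouch, J. Bolte, B. F. Svaiter. Convergence of descent methods for semi-algebraic and tame problems. *Math. Program.* 137 (2013).
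4. J. Bolte, A. Daniilidis, A. Lewis. The Łojasiewicz inequality for nonsmooth subanalytic functions with applications to subgradient dynamical systems. *SIAM J. Optim.* 17 (2007).
5. J. F. Bonnans, A. Shapiro. *Perturbation Analysis of Optimization Problems.* Springer, 2000.
6. D. Drusvyatskiy, A. D. Ioffe, A. S. Lewis. Generic minimizing behavior in semialgebraic optimization. *SIAM J. Optim.* 26 (2016).
7. L. El Bourkhissi, I. Necoara. Complexity of a linearized augmented Lagrangian method for nonconvex minimization with nonlinear equality constraints. arXiv:2301.08345.
8. A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49 (1952).
9. M. Hong. Decomposing linearly constrained nonconvex problems by a proximal primal dual approach. arXiv:1604.00543.
10. W. Kong, J. G. Melo, R. D. C. Monteiro. Iteration-complexity of a proximal augmented Lagrangian method for solving nonconvex composite optimization problems with nonlinear convex constraints. arXiv:2008.07080. See also arXiv:2008.00562.
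11. G. Li, T. K. Pong. Calculus of the exponent of Kurdyka–Łojasiewicz inequality and its applications to linear convergence of first-order methods. *Found. Comput. Math.* 18 (2018).
12. L. Li, K. Deng, J. Hu, C. Cui. Dual-accelerated linearized augmented Lagrangian method with a constant penalty for nonconvex composite optimization. arXiv:2611.40934.
13. B. Liu, K. Deng, Z. Wang, Z. Wen. A fixed-penalty linearized augmented Lagrangian method with classical multiplier updates. arXiv:2608.19847.
14. T. Mostowski. Lipschitz equisingularity. *Dissertationes Math.* 243 (1985).
15. A. Parusiński. Lipschitz stratification of subanalytic sets. *Ann. Sci. École Norm. Sup.* 27 (1994).
16. W. Pu, K. Sun, J. Zhang. Smoothed proximal Lagrangian method for nonlinear constrained programs. arXiv:2408.15047.
17. R. T. Rockafellar. Augmented Lagrangians and applications of the proximal point algorithm in convex programming. *Math. Oper. Res.* 1 (1976).
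18. Y. Wang, W. Yin, J. Zeng. Global convergence of ADMM in nonconvex nonsmooth optimization. *J. Sci. Comput.* 78 (2019).
19. J. Zhang, Z.-Q. Luo. A proximal alternating direction method of multiplier for linearly constrained nonconvex minimization. arXiv:1812.10229.
20. J. Zhang, Z.-Q. Luo. A global dual error bound and its application to the analysis of linearly constrained nonconvex optimization. *SIAM J. Optim.* 32 (2022).
21. L. Zhu, J. Li. Nonconvex composite functional constraints via first-order augmented Lagrangian methods under local regularity. arXiv:2607.08954.
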